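# The survival time of a recessive allele in a Mendelian diploid model, up to a bounded error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fitter dominant allele invades a diploid population with carrying capacity $K$. Neukirch and Bovier proved that the recessive allele survives for a time of order at least $K^{1/4-\alpha}$, and the best bound stated since is $K^{1/2-\alpha}$. We determine the law of the survival time. Conditionally on fixation it equals $a\sqrt K\,\zeta+b\log K$, up to an error that is bounded in $L^1$. The constants $a,b$ are explicit, and $\zeta$ is the absorption time of a logistic Feller diffusion started from infinity. We also prove the $1/t$ decay of the heterozygotes on the whole range $1\ll t\ll\sqrt K$, find the time at which the recessive phenotype first disappears, and give the exact threshold for a new mutation to arrive before the recessive allele is lost.

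## 1. Model and results

### 1.1 The model

We use the model of [9], a case of that of Collet, Méléard and Metz [5]. Fix $f,c>0$, $D\ge0$ and $0<\Delta<f-D$. Let $X,Y,Z$ be the numbers of individuals of genotypes $aa,aA,AA$, and put
$$N=X+Y+Z,\quad M=2X+Y,\quad n=\frac NK,\quad q=\frac M{2N},\quad p=1-q,\quad n_{aA}=\frac YK .$$
The three genotypes are born at rates $fNq^2$, $2fNpq$ and $fNp^2$. Every individual dies at rate $d=D+cn$, and every $aa$ individual has the additional death rate $\Delta$. The monomorphic equilibria are
$$\bar n_a=(f-D-\Delta)/c,\qquad \bar n=(f-D)/c .$$
The process starts with $X_0/K\to\bar n_a$, $Y_0=1$ and $Z_0=0$.

Let $T$ be the first time at which one of the two alleles is absent. Put $\mathrm{Fix}=\{M_T=0,\ N_T>0\}$ and $\mathbb P^*=\mathbb P(\,\cdot\mid\mathrm{Fix})$. Under $\mathbb P^*$, the time $T$ is the survival time of the recessive allele. As in [9], fix a small $\delta>0$ (any $\delta\le \bar n_a\Delta/(8f)$ will do) and set
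$$\tau^{\rm mut}=\inf\{t:Y_t+2Z_t\ge\delta K\},\qquad \tau^{\rm hit}_\eta=\inf\{t\ge\tau^{\rm mut}:n_{aA}(t)\le\eta\}.$$
The paper [9] conditions on $\{\tau^{\rm mut}<\infty\}$. We show in Section 7 that this event differs from Fix by an event of vanishing probability.

### 1.2 Previous results

Neukirch and Bovier [9] proved that, after a successful invasion and for small fixed $\eta$, one has $\tau^{\rm hit}_\eta=O(\log K)$, and that $n_{aA}$ then needs a time of order $K^{1/4-\alpha}$ to fall to $K^{-1/4+\alpha}$. Their treatment of the deterministic phase takes $\Delta$ small. They deduced that a new mutation arrives before the allele $a$ is lost if the mutation probability satisfies $\log K\ll (K\mu_K)^{-1}\ll K^{1/4-\alpha}$.

Bovier, Coquille and Neukirch [3, Section 1.2] state that $K^{1/4-\alpha}$ can be improved to $K^{1/2-\alpha}$ for every $\alpha>0$. To my knowledge this lower bound is the best result for the model. A recent account of this line of work is [4, Chapter 10].

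Two related results concern other models.

* For the one-dimensional Wright–Fisher diffusion with a dominant allele of scaled advantage $\alpha\to\infty$, Ewing, Hermisson, Pfaffelhuber and Rudolf [7] found the conditional mean fixation time $\frac{\pi^{3/2}}{2\sqrt\alpha}+(1+o(1))\frac{3\log\alpha}{2\alpha}$. That diffusion is a weak-selection limit, so it does not cover fixed $\Delta$.
* The diffusion (1) below is the scaling limit of the critical SIS epidemic (Dolgoarshinnykh and Lalley [6]). Convergence in law of the extinction time was proved for that model by Foxall [8], and for the partner model by Basak, Durrett and Foxall [2].

### 1.3 New results

Let $\zeta_y$ be the hitting time of $0$ for
$$d\xi_t=-\xi_t^2\,dt+\sqrt{2\xi_t}\,dB_t,\qquad \xi_0=y. \tag{1}$$
As $y\to\infty$, $\zeta_y$ converges in law to a positive random variable $\zeta$ with $\mathbb E\zeta=(\pi/2)^{3/2}$ (Section 5). Define
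$$s=\frac{f\Delta}{f+\Delta},\qquad \theta=\sqrt{\frac{2\bar nK}{fs}},\qquad \kappa=\frac{f^2+\Delta^2}{f\Delta(f+\Delta)},\qquad b=\frac1\Delta+\frac\kappa2 .$$

**Theorem 1 (survival time).** *There is $C=C(f,D,\Delta,c)$ such that, for all large $K$, the time $T$ under $\mathbb P^*$ can be coupled with $\zeta$ so that*
$$\mathbb E\,\bigl|T-\theta\zeta-b\log K\bigr|\le C .$$
*In particular,*
$$\mathbb E^*T=\frac{\pi^{3/2}}{2f}\sqrt{\frac{(f-D)(f+\Delta)}{c\Delta}\,K}+\Bigl(\frac1\Delta+\frac{f^2+\Delta^2}{2f\Delta(f+\Delta)}\Bigr)\log K+O(1).$$
*Moreover, $T/\theta\to\zeta$ in law under $\mathbb P^*$, with convergence of all moments.*

As $\Delta/f\to0$, the two coefficients in the mean agree asymptotically with those of [7], with time unit $\bar nK/f$ and $\alpha=\Delta\bar nK/f$.

**Theorem 2 (the genotypes).** *The following hold in $\mathbb P^*$-probability.*

*(a) If $1\ll r_K\le t_K\ll\sqrt K$, then*
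$$\sup_{r_K\le t\le t_K}\Bigl|\frac{st}{2\bar n}\,n_{aA}\bigl(\Delta^{-1}\log K+t\bigr)-1\Bigr|\to0 .$$

*(b) For fixed $\eta>0$, $\tau^{\rm hit}_\eta=\Delta^{-1}\log K+O_{\mathbb P}(1)$. If $K^{-1/2}\ll\eta_K\ll1$, then*
$$\eta_K\bigl(\tau^{\rm hit}_{\eta_K}-\Delta^{-1}\log K\bigr)\to2\bar n/s .$$

*(c) The time $T_{aa}=\inf\{t:X_t=0\}$ satisfies $T_{aa}/t_*\to1$, where $t_*=\theta\sqrt{f/(\Delta\log K)}$.*

Taking $\eta_K=K^{-1/4+\alpha}$ in (b) gives the main theorem of [9] with exact constants. By (c), the recessive phenotype first disappears at an asymptotically deterministic time of order $\sqrt{K/\log K}$, long before the allele is lost.

To include mutation, mark each birth independently with probability $\mu_K$, and let $\tau_1$ be the time of the first marked birth. Up to $\tau_1$ this is the model with mutation of [9].

**Theorem 3 (mutation threshold).** *If $f\bar nK\mu_K\theta\to\lambda\in[0,\infty]$, then*
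$$\mathbb P^*(\tau_1<T)\to1-\mathbb Ee^{-\lambda\zeta}.$$
*For fixed $\eta>0$, one has $\mathbb P^*(\tau^{\rm hit}_\eta<\tau_1<\tau^{\rm hit}_0)\to1$ if and only if $\log K\ll(K\mu_K)^{-1}\ll\sqrt K$.*

None of the theorems requires $\Delta$ to be small.

### 1.4 Method

The argument in [9] controls the $aa$ population pathwise. On the time scale $\sqrt K$ that population has only $O(1)$ members, so we control time integrals instead. We correct the allele frequency $q$ by a multiple of $X/N$, and insert the corrected frequency into the backward equation of (1). Apart from one term, which contributes $\frac\kappa2\log K$, every error has bounded expected integral over the whole sweep.

Correcting for a fast variable is the classical perturbed test function idea (see [10]). Comparing generators to obtain error bounds is in the spirit of Barbour's approach to Stein's method [1]. Besides elementary martingale theory, we use only the Green function of a one-dimensional diffusion and interior estimates for parabolic equations. Both are stated in Section 5.

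## 2. Preliminaries

Throughout, $K$ is large. The constants $C,\gamma>0$, and those implicit in $O$, $\lesssim$ and $\asymp$, do not depend on $K$ or on the state. A quantity is *negligible* if it is $O(K^{-r})$ for every $r$. "Whp" means with probability tending to one. Put
$$x=\frac XN,\qquad h=\frac{2X}M=\frac xq\in[0,1],\qquad z=n-\bar n,\qquad \epsilon=\frac1{s\theta}\asymp K^{-1/2},\qquad I=[\bar n_a/2,\,2\bar n].$$
We set $h=0$ if $M=0$, and $q=x=0$ if $N=0$.

For a function $V$ of the state, $\nabla V$ denotes its increment in a transition. Summing over transitions, put
$$LV=\sum\text{rate}\cdot\nabla V,\qquad \Gamma V=\sum\text{rate}\cdot(\nabla V)^2 .$$
Up to the exit time $\nu$ from a finite set of states, $V_t-\int_0^tLV$ is a martingale with predictable quadratic variation $\int_0^t\Gamma V$. If $H$ is concave, then $LH(V)\le H'(V)LV$.

We repeatedly use the following consequence of Dynkin's formula. Suppose that $V$ has oscillation at most $a$ on the finite set together with its neighbours, and that $\psi_1,\psi_2\ge0$. Then
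$$LV\le-\psi_1+\psi_2\ \text{ on the set}\quad\Longrightarrow\quad \mathbb E\int_0^\nu\psi_1\,dt\le a+\mathbb E\int_0^\nu\psi_2\,dt. \tag{2}$$

The quantities $q$ and $x$ are population averages of the genotype scores $(1,\frac12,0)$ and $(1,0,0)$. Adding an individual of score $w$ changes an average $\bar w$ by $(w-\bar w)/(N+1)$. Removing one changes it by $-(w-\bar w)/(N-1)$. The common death rate $d$ therefore contributes no drift to an average. For $N\ge2$ this gives
$$\begin{aligned}
Lq&=-\Delta xp\,\frac N{N-1},\\
Lx&=f(q^2-x)\frac N{N+1}-\Delta x(1-x)\frac N{N-1},\\
Ln&=n(f-D-\Delta x-cn)=-cnz-\Delta nx .
\end{aligned}\tag{3}$$
The last identity also holds for $N=1$.

When $n\in I$, the total jump rate is $O(K)$, and $n$ and all averages have jumps $O(1/K)$. Moreover
$$\Gamma q\lesssim\min(p,q)/K. \tag{4}$$
Indeed, births and deaths of carriers of $a$ have total rate $O(Kq)$, and all other events change $q$ by $O(q/K)$. The argument for $p$ is symmetric. In every state with $N\ge1$, births contribute $0$ to $Lq$ and exactly $fNpq/(2(N+1)^2)$ to $\Gamma q$.

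**Lemma 4.** *Suppose that $n\in I$, $|\nabla V|\le C/K$ and $LV\le C/K$ before a stopping time $\nu$. For fixed $\eta>0$, the probability that $V_t\ge V_0+\eta$ for some $t\le\nu\wedge2K^{2/3}$ is negligible, uniformly in the initial state.*

*Proof.* With $\lambda=K^{1/4}$, Taylor's formula gives $Le^{\lambda V}\le CK^{-1/2}e^{\lambda V}$. Thus $\exp(\lambda V_t-CK^{-1/2}t)$ is a supermartingale up to $\nu$. The probability is at most $\exp(-\eta K^{1/4}+2CK^{1/6})$. ∎

The next crude bound lets us discard negligible events inside expectations.

**Lemma 5.** *For every $r\ge1$, $\mathbb ET^r\le C_rK^{2r}$.*

*Proof.* Consider any state containing both alleles, so that $pq\ge1/(4N)$. The function $V_1=1-p^2$ is concave and increasing in $q$. By (3), deaths contribute a nonpositive amount to $LV_1$; for $N=1$ this follows from our convention. Hence
$$LV_1\le-\frac{fNpq}{2(N+1)^2}\le-\frac f{8(N+1)^2}.$$
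For $V_2=n/(1+n)$, concavity gives $LV_2\le n(f-cn)/(1+n)^2$. This is always at most $f$, and it is at most $-c/2$ when $n$ exceeds a constant. So for large $C_1$ we have $L(C_1K^2V_1+V_2)\le-c/2$ in every state containing both alleles.

Apply (2) to these states with $N\le j$, and let $j\to\infty$. This gives $\mathbb ET\le CK^2$ uniformly in the initial state. The Markov property then gives $\mathbb P(T>2jCK^2)\le2^{-j}$ for all $j$. ∎

## 3. The invasion phase

Let $\sigma$ be the exit time from $\mathcal D_0=\{0<p<\frac14,\ n\in I\}$.

**Lemma 6.** *From any state in $\mathcal D_0$,*
$$\mathbb P(p_\sigma=0)\le\min\Bigl(1-\gamma,\frac C{Kp_0}\Bigr),\qquad \mathbb Ee^{\gamma\sigma}\le \frac C{p_0}\lesssim K. \tag{5}$$
*From the initial state of Section 1.1,*
$$\mathbb E\bigl[\,|\sigma-\Delta^{-1}\log K|\,;\ p_\sigma\ge\tfrac14\bigr]\le C. \tag{6}$$

*Proof.* On $\mathcal D_0$ we have $x\ge1-2p\ge\frac12$ and $Kp\ge1/(4\bar n)$. Let $w=B+Kp$, with a constant $B\ge1$. By (3) and (4), $Lw\ge\Delta Kp/2$ and $\Gamma w\le CKp$, where $C$ does not depend on $B$. Since $w\ge B$ in all states, we may fix $B$ so large that
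$$L\frac1w\le-\frac{Lw}{w^2}+\frac{\Gamma w}{Bw^2}\le-\frac{\Delta Kp}{4w^2}\le-\frac\gamma w .$$
Hence $\mathbb E[e^{\gamma\sigma}/w_\sigma]\le1/w_0$. This gives (5), because $w_\sigma\le B+K$, and $w_\sigma=B$ when $p_\sigma=0$.

Applying (2) to $1/w$ and to $-p$ yields $\mathbb E\int_0^\sigma(p+1/w)\,dt\le C$. The jumps of $w$ are bounded and $1/N\le2p$. So (3) and (4) give
$$L\log w=\Delta+O(p+1/w),\qquad \Gamma\log w\lesssim1/w .$$
It follows that $\mathbb E|\log w_\sigma-\log w_0-\Delta\sigma|\le C$. For the initial state of Section 1.1 we have $w_0=O(1)$, while $w_\sigma\asymp K$ on $\{p_\sigma\ge\frac14\}$. This proves (6). ∎

## 4. Occupation bounds after the invasion

Let $\tau$ be the exit time from $\mathcal D=\{0<q\le\frac78,\ n\in I\}$. On $\mathcal D$ we have $M\asymp Kq$. For $\psi\ge0$, let $J(\psi)$ be the supremum of $\mathbb E\int_0^\tau\psi\,dt$ over initial states in $\mathcal D$. Define
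$$g=\frac\epsilon{\epsilon+q},\qquad R=\epsilon+q^2+M^{-2}+|z|+h^2+hg .$$

**Proposition 7.** $J(R)\le C$. *In particular $J(1)\le C\sqrt K$.*

*Proof.* All inequalities below hold on $\mathcal D$, and each step uses (2).

*Step 1: $x$ and $q^2$.* By (3), $Lq\le-\Delta x/8$ and $Lx\ge fq^2/2-Cx$. For a small constant $\beta_0\in(0,\frac12]$, the function $v=q-\beta_0x\in[q/2,q]$ therefore satisfies $Lv\le-\gamma(x+q^2)$. Thus $J(x+q^2)\le C$. By concavity,
$$L\Bigl(-\frac1{v+\epsilon}\Bigr)\le-\frac{\gamma q^2}{(q+\epsilon)^2},$$
and so $J(\mathbf 1_{q>\epsilon})\le C/\epsilon$.

*Step 2: low frequencies.* For $a>0$ let $H(r)=\int_0^r\log_+(3a/w)\,dw$. This function is concave and nondecreasing, with values in $[0,3a]$. Every term on the right of
$$LH(q)=H'(q)Lq+\sum\text{rate}\cdot\bigl[H(q+\nabla q)-H(q)-H'(q)\nabla q\bigr]$$
is nonpositive.

Suppose $q\le a$. A birth changes $q$ by at most $1/(N+1)\le2q$, and $H''\le-1/(3q)$ on $(0,3q)$. Births contribute at least $\gamma q/K$ to $\Gamma q$. Hence $LH(q)\le-\gamma K^{-1}\mathbf 1_{q\le a}$, and
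$$J(\mathbf 1_{q\le a})\le CKa\qquad\text{for all }a>0 .$$
Taking $a=\epsilon$ and using Step 1 gives $J(\epsilon)\le C$. We also obtain $J(\mathbf 1_{M\le m})\le Cm$, and therefore
$$J(M^{-2})\le\sum_{k\ge0}4^{-k}J(\mathbf 1_{M\le2^{k+1}})\le C .$$

*Step 3: $|z|$.* Let $V=\sqrt{z^2+\epsilon^2}$. Its second derivative in $z$ is at most $1/\epsilon$, and $z^2/V\ge|z|-\epsilon$. By (3),
$$LV\le-cn\frac{z^2}V+Cx+\frac C{K\epsilon}\le-\gamma|z|+C(x+\epsilon).$$
Thus $J(|z|)\le C$.

*Step 4: $h^2$.* The transitions that can change $h$ are as follows. The two death rows are written for $M\ge3$.

| transition | rate | $\nabla h$ |
|---|---|---|
| birth of $aa$ | $fMq/2$ | $2(1-h)/(M+2)$ |
| birth of $aA$ | $fMp$ | $-h/(M+1)$ |
| death of $aa$ | $(d+\Delta)Mh/2$ | $-2(1-h)/(M-2)$ |
| death of $aA$ | $dM(1-h)$ | $h/(M-1)$ |

The two death rows together contribute a nonpositive amount to $Lh$. If $M\le2$, then $X=0$ or $Y=0$, and no death increases $h$. So in all cases
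$$Lh\le fq-\frac{f}{16}h,\qquad \Gamma h\lesssim\frac{q+h}M\lesssim q^2+h^2+M^{-2}.$$
Using $L(h^2)=2hLh+\Gamma h$, the first bound on $\Gamma h$, and Young's inequality, we get
$$L(h^2)\le-\gamma h^2+C(q^2+M^{-2}). \tag{7}$$
Thus $J(h^2)\le C$.

*Step 5: $hg$.* A jump changes $q+\epsilon$ by a factor $1+O(\epsilon)$. By (3) and (4),
$$\frac{|Lq|}{q+\epsilon}\lesssim h,\qquad \frac{\Gamma q}{(q+\epsilon)^2}\lesssim\frac1{K\epsilon}\lesssim\epsilon. \tag{8}$$
As a function of $q$, $g$ satisfies $|g'|\le(q+\epsilon)^{-1}$ and $|g''|\le2(q+\epsilon)^{-2}$. So $|Lg|\lesssim h+\epsilon$ and $\Gamma g\lesssim\epsilon$. Since $qg\le\epsilon$,
$$L(hg)\le gLh+h|Lg|+\Gamma h+\Gamma g\le-\frac f{16}hg+C(\epsilon+q^2+h^2+M^{-2}).$$
Thus $J(hg)\le C$. ∎

We now join the two phases. Start from the state of Section 1.1 and let $S=\{p_\sigma\ge\frac14,\ n_\sigma\in I\}$. On $S$, the state at time $\sigma$ lies in $\mathcal D$, and $\frac34-C/K\le q_\sigma\le\frac34$. Write $\sigma+\tau$ for the next exit time from $\mathcal D$; then $\sigma+\tau\le T$. Put $\mathbb P_S=\mathbb P(\,\cdot\mid S)$, and let $W_1$ denote the $L^1$ Wasserstein distance.

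**Lemma 8.** *There is an event $\Omega_K$, whose complement has negligible probability, on which $n_t\in I$ for all $t\le2K^{2/3}$, $\sigma\le K^{2/3}$, and one of the following holds:*

* *$p_\sigma=0$, and neither $S$ nor Fix occurs;*
* *both $S$ and Fix occur, and $T=\sigma+\tau\le2K^{2/3}$.*

*Furthermore, $\mathbb P(S)\ge\gamma$, and $\mathbb E^*T^r\le C_rK^{r/2}$ for all $r\ge1$. The $W_1$ distance between the $\mathbb P^*$-law of $T$ and the $\mathbb P_S$-law of $\sigma+\tau$ is negligible.*

*Proof.* We remove four events of negligible probability.

1. The size $n$ leaves $I$ by time $2K^{2/3}$. Let $V=\operatorname{dist}(n,[\bar n_a,\bar n])^2$. By (3), $V'(n)Ln\le0$, so $LV\le\Gamma n\lesssim1/K$ on $I$. Also $V_0\to0$, and $V\ge\bar n_a^2/4$ outside $I$. Lemma 4 applies.
2. $\sigma>K^{2/3}$. Use (5).
3. $S$ occurs and $\tau>K^{2/3}$. Proposition 7 and the Markov property give $\mathbb P_S(\tau>t\sqrt K)\le2e^{-\gamma t}$.
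4. $S$ occurs, $\tau\le K^{2/3}$ and $q_{\sigma+\tau}>\frac78$. Apply Lemma 4 to $V=q$ from time $\sigma$.

The remaining event $\Omega_K$ has the stated properties, and (5) gives $\mathbb P(S)\ge\gamma$. By Lemma 5 and the Cauchy–Schwarz inequality, $\mathbb E[T^r;\Omega_K^c]$ is negligible. The moment bound now follows from the tail bounds for $\sigma$ and $\tau$.

Finally, let $F$ be 1-Lipschitz with $F(0)=0$. Then
$$\bigl|\mathbb E[F(T);\mathrm{Fix}]-\mathbb E[F(\sigma+\tau);S]\bigr|\le2\,\mathbb E[T;\Omega_K^c].$$
Since $\mathbb P(\mathrm{Fix})-\mathbb P(S)$ is negligible and $\mathbb ET\lesssim K^2$, the last claim follows from Kantorovich–Rubinstein duality. ∎

## 5. The backward equation of the limit diffusion

The generator of (1) is $G=y\partial_y^2-y^2\partial_y$. Its scale density is $e^{y^2/2}$ and its speed density is $y^{-1}e^{-y^2/2}$. The Green function formula [11, Chapter 15] states that, for bounded measurable $\psi$,
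$$\mathcal U\psi(y):=\mathbb E\int_0^{\zeta_y}\psi(\xi_t)\,dt=\int_0^ye^{v^2/2}\int_v^\infty\psi(w)e^{-w^2/2}\frac{dw}w\,dv .$$
For bounded continuous $\psi$ we have $G\,\mathcal U\psi=-\psi$, and the substitution $w^2=y^2+2r$ gives
$$(\mathcal U\psi)'(y)=\int_0^\infty e^{-r}\,\frac{\psi(\sqrt{y^2+2r})}{y^2+2r}\,dr. \tag{9}$$
In particular, $m(y)=\mathbb E\zeta_y$ satisfies
$$m'(y)\le\min(y^{-2},Cy^{-1}),\qquad m(\infty)=\int_0^\infty e^{-r}\frac\pi{2\sqrt{2r}}\,dr=\Bigl(\frac\pi2\Bigr)^{3/2}.$$
By the strong Markov property, $\zeta_y$ is stochastically increasing in $y$. So it has a limit in law $\zeta>0$, with mean $m(\infty)$, and
$$W_1(\zeta_y,\zeta)=m(\infty)-m(y)\le1/y. \tag{10}$$

**Lemma 9.** *Let $F\in C^\infty(\mathbb R)$ satisfy $|F'|\le1$ and have bounded higher derivatives. Put $\varphi(t,y)=\mathbb EF(t+\zeta_y)$. Then $|\varphi(t,y)-F(t)|\le m(y)$. On $\mathbb R\times(0,\infty)$, the function $\varphi$ is smooth, $\partial_t\varphi+G\varphi=0$, and $|\partial_t\varphi|\le1$. With primes denoting $y$-derivatives,*
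$$y^2|\varphi'|\le1,\qquad y|\varphi''|\le\frac C{1+y},\qquad y|\varphi'''|\le\frac Cy,\qquad y|\varphi''''|\le C(1+y^{-2}), \tag{11}$$
*where $C$ is an absolute constant, independent of $F$.*

*Proof.* Let $\varphi_k=\partial_t^k\varphi=\mathbb EF^{(k)}(t+\zeta_y)$, so that $|\varphi_1|\le1$. Write
$$F^{(k)}(t+\zeta_y)-F^{(k)}(t)=\int_0^{\zeta_y}F^{(k+1)}(t+\zeta_y-r)\,dr$$
and apply the Markov property at time $r$. This gives
$$\varphi_k(t,\cdot)=F^{(k)}(t)+\mathcal U\varphi_{k+1}(t,\cdot). \tag{12}$$
Iterating (12) shows that every $\varphi_k$ is smooth for $y>0$ and solves $\partial_t\varphi_k+G\varphi_k=0$. It also gives $|\varphi-F|\le m$ and $|\varphi'|\le m'$, and hence the first bound in (11).

*The range $y\le1$.* We use the classical interior estimate [12, Chapter 3], in the following form. Let $v$ be a smooth solution of $v_t+a_2(y)v_{yy}+a_1(y)v_y=0$ on $(-1,1)\times(\frac12,2)$, with $a_2\ge\frac12$. Then each partial derivative of $v$ at $(0,1)$ is bounded by $C\sup|v|$. The constant depends only on the order of the derivative and on bounds for $a_1,a_2$ and finitely many of their derivatives.

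For $y_0\le1$, the function $v(t,y)=\varphi_1(t_0+y_0t,\,y_0y)$ solves $v_t+yv_{yy}-y_0^2y^2v_y=0$, and $|v|\le1$. Therefore
$$|\partial_t^k\partial_y^j\varphi_1(t,y)|\le C_{j,k}\,y^{-j-k}\qquad(0<y\le1). \tag{13}$$
The backward equation reads $\varphi''=y\varphi'-\varphi_1/y$, and we know that $|\varphi'|\le C/y$. This identity, its first two derivatives and (13) give $|\partial_y^j\varphi|\le Cy^{1-j}$ for $j=2,3,4$.

*The range $y\ge1$.* Let $\rho$ be the hitting time of $1$ from $y$. Then $\varphi_k(t,y)=\mathbb E\varphi_k(t+\rho,1)$, so (13) gives $|\varphi_k|\le C_k$ for all $k\ge1$. We claim that
$$|\partial_y^j\varphi_k|\le C_{j,k}\,y^{-2}\qquad(j\ge1,\ k\ge0,\ y\ge1).$$
Assume this for all positive orders less than $j$ and all $k$. Then the $w$-derivatives of $\varphi_{k+1}(t,w)/w^2$ of orders $0,\dots,j-1$ are $O(w^{-2})$ for $w\ge1$. Each $y$-derivative of $\sqrt{y^2+2r}$ of positive order is bounded, uniformly in $y\ge1$ and $r\ge0$. Differentiating (9) $j-1$ times with $\psi=\varphi_{k+1}(t,\cdot)$, and using (12), proves the claim for $j$.

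The two ranges together give (11). ∎

## 6. Proof of Theorem 1

Define the corrected frequency $u$ and its rescaling $y$ by
$$\beta=\frac\Delta{f+\Delta}<\frac12,\qquad u=q-\beta x=q(1-\beta h),\qquad y=\frac u\epsilon .$$
Then $q/2\le u\le q$, and $y\asymp\epsilon M$ on $\mathcal D$.

**Proposition 10.** *For $\varphi$ as in Lemma 9, uniformly in $F$, in $t$ and on $\mathcal D$,*
$$\theta\,L[\varphi(t,y)]=(1-\kappa\Delta h)\,G\varphi(t,y)+O(R).$$

*Proof.* Put $\omega=|z|+q+h$ and $m_j=\theta\sum\text{rate}\cdot(\nabla y)^j$.

*The drift.* We have $\beta(f+\Delta)=\Delta$ and $\beta f=s$. So the leading terms linear in $x$ cancel in $Lq-\beta Lx$, and (3) gives
$$Lu=-sq^2+\Delta xq+O\bigl(x^2+(x+q^2)/K\bigr).$$
Substitute $x=hq$ and $q^2=u^2(1+2\beta h+O(h^2))$. Since $\Delta/s-2\beta=\kappa\Delta$, we obtain
$$Lu=-su^2\bigl[1-\kappa\Delta h+O(h^2+h/M+1/K)\bigr]. \tag{14}$$
As $\theta s\epsilon=1$, it follows that $m_1=-y^2\,[1-\kappa\Delta h+O(R)]$.

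*Higher moments.* The variable $u$ is the average of the scores $(1-\beta,\frac12,0)$. Note that $1/K\lesssim q$ on $\mathcal D$. There are three kinds of transitions.

* Births and deaths of $aA$ have rates $fMp$ and $(f+cz)M(1-h)$, both equal to $fM(1+O(\omega))$. They change $u$ by $\pm(2\bar nK)^{-1}(1+O(\omega))$.
* Births and deaths of $aa$ have total rate $O(M\omega)$ and change $u$ by $O(1/K)$.
* Births and deaths of $AA$ have total rate $O(K)$ and change $u$ by $O(q/K)$.

Hence, for $j=2,3,4$,
$$\sum\text{rate}\cdot(\nabla u)^j=\frac{fM}{(2\bar nK)^j}\bigl[1+(-1)^j+O(\omega)\bigr].$$
Now $M=2\bar nK\epsilon y\,(1+O(\omega))$ and $2\bar nK\epsilon=f\theta$. Therefore
$$m_2=2y(1+O(\omega)),\qquad m_3=O(\epsilon y\omega),\qquad m_4=O(\epsilon^2y). \tag{15}$$

*The case $M\ge16$.* Here $|\nabla u|\le2/N\le u/2$. Taylor's formula gives
$$\theta L\varphi=m_1\varphi'+\tfrac12m_2\varphi''+\tfrac16m_3\varphi'''+O\Bigl(m_4\sup_{[y/2,\,3y/2]}|\varphi''''|\Bigr).$$
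By (11), the first two terms equal
$$(1-\kappa\Delta h)G\varphi+O(R)+O\bigl(\omega/(1+y)\bigr),$$
and $\omega/(1+y)\lesssim\omega g\le|z|+\epsilon+hg\le R$. The third term is $O(\epsilon\omega/y)=O(\omega/M)=O(\omega^2+M^{-2})=O(R)$. The last term is $O(\epsilon^2+M^{-2})=O(R)$.

*The case $M<16$.* Here $R\ge16^{-2}$ and $|G\varphi|\le1$, so it suffices to show that $\theta L\varphi=O(1)$. Since $|\varphi''(t,w)|\le C/w$, for every $\tilde y\ge0$ we have
$$|\varphi(t,\tilde y)-\varphi(t,y)-(\tilde y-y)\varphi'(t,y)|\le C\Bigl(\tilde y\log\frac{\tilde y}y-\tilde y+y\Bigr)\le C\frac{(\tilde y-y)^2}y .$$
Thus $|\theta L\varphi|\le|m_1\varphi'|+Cm_2/y=O(1)$. ∎

**Proof of Theorem 1.** Work under $\mathbb P_S$, and measure the time of the process from $\sigma$. Define the clock
$$A_t=\int_0^t(1-\kappa\Delta h_r)\,dr .$$
By Proposition 10 and $\partial_t\varphi+G\varphi=0$, the process $\varphi(A_t/\theta,y_t)$ has drift $O(R/\theta)$ before $\tau$. We apply Dynkin's formula at $\tau$. This is justified because $\varphi$ grows at most linearly in $t$, uniformly in $y$, and $\mathbb E_S\tau<\infty$. Proposition 7 gives
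$$\bigl|\mathbb E_S\varphi(A_\tau/\theta,y_\tau)-\mathbb E_S\varphi(0,y_0)\bigr|\le C/\theta .$$

Since $y_0\asymp\theta$, (10) gives $|\varphi(0,y_0)-\mathbb EF(\zeta)|\le C/\theta$. The difference $\varphi(A_\tau/\theta,y_\tau)-F(A_\tau/\theta)$ is bounded by $m(\infty)$, and it vanishes on $\Omega_K$, where $y_\tau=0$. So
$$\bigl|\mathbb E_SF(A_\tau/\theta)-\mathbb EF(\zeta)\bigr|\le C/\theta .$$
The constant does not depend on $F$, so by mollification the bound holds for all 1-Lipschitz $F$. Kantorovich–Rubinstein duality yields
$$W_1(A_\tau,\theta\zeta)\le C. \tag{16}$$

It remains to estimate $\tau-A_\tau=\kappa\Delta\int_0^\tau h\,dt$. Let $\ell=\log(1+q/\epsilon)$. By (3) and (8), $\Gamma\ell\lesssim\epsilon$ and
$$L\ell=-\Delta h(1-g)(1-q)\frac N{N-1}+O(\epsilon)=-\Delta h+O(R).$$
Proposition 7 bounds both the integrated drift error and the variance of the martingale part. Hence
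$$\mathbb E_S\Bigl|\ell_\tau-\ell_0+\Delta\int_0^\tau h\,dt\Bigr|\le C .$$
Here $\ell_0=\frac12\log K+O(1)$. Also $0\le\ell_\tau\lesssim\log K$, and $\ell_\tau=0$ on $\Omega_K$. Therefore
$$\mathbb E_S\bigl|\tau-A_\tau-\tfrac\kappa2\log K\bigr|\le C .$$

Together with (6) and $\mathbb P(S)\ge\gamma$, this gives $\mathbb E_S|\sigma+\tau-A_\tau-b\log K|\le C$. By (16) and Lemma 8, the $\mathbb P^*$-law of $T$ is within bounded $W_1$ distance of the law of $\theta\zeta+b\log K$. This is the asserted coupling.

The formula for the mean follows from $\mathbb E\zeta=(\pi/2)^{3/2}$. Convergence in law is immediate, and the moment bounds of Lemma 8 give convergence of all moments. ∎

## 7. Proofs of Theorems 2 and 3

By Lemma 8 we may work under $\mathbb P_S$. By (6), $\sigma-\Delta^{-1}\log K$ is tight.

### Proof of Theorem 2(a)

Measure time from $\sigma$ and write $r=r_K$. We show that, in probability and uniformly for $t\in[r_K,t_K]$,
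$$st\,q_t\to1,\qquad h_t\to0,\qquad n_t\to\bar n. \tag{17}$$
Since $n_{aA}=2nq(1-h)$, part (a) then follows by applying (17) on $[r_K/2,2t_K]$.

Put $U=1/u$. Let $\nu$ be the minimum of $\tau$, $t_K$, and the first time at which $|U_t-st|>s(t+r)/10$. Before $\nu$ we have $U_t\lesssim t+r\ll\sqrt K$, so $M_t\gg\sqrt K$. By (14) and (15),
$$LU=s+O(h+U^2/K),\qquad \Gamma U\lesssim U^3/K .$$
Let $Q$ be the martingale part of $U$. For $t\le\nu$,
$$U_t-st=U_0+Q_t+O\Bigl(\int_0^th\,dv+\frac{(t+r)^3}K\Bigr).$$
Here $U_0=O(1)$. Also $\int_0^th\,dv\le(t\int_0^\tau h^2\,dv)^{1/2}$, and $\int_0^\tau h^2\,dv$ is tight by Proposition 7.

The martingale $\tilde Q_t=\int_0^{t\wedge\nu}(v+r)^{-1}dQ_v$ has variance $O(t_K^2/K)=o(1)$. Integration by parts gives $|Q_t|\le2(t+r)\sup|\tilde Q|$ for $t\le\nu$. By Doob's inequality, we conclude that
$$\sup_{t\le\nu}\frac{|U_t-st|}{t+r}\to0\quad\text{in probability}.$$
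Since $M_\nu>0$, we have $\nu<\tau$ on $\Omega_K$. Hence $\nu=t_K$ whp, and $st\,u_t\to1$ uniformly on $[r,t_K]$.

Next let $V=h^2+z^2$. By (3) and Young's inequality, $L(z^2)\lesssim q^2+1/K$, and $1/K\lesssim q^2+M^{-2}$. With (7) this gives $LV\le C(q^2+M^{-2})$. For $r/2\le t<\nu$ we have $q_t\asymp1/t$, so
$$LV\le a(t):=C(t^{-2}+t^2K^{-2}),\qquad\text{where}\quad\int_{r/2}^{t_K}a(t)\,dt\to0 .$$
Since $J(V)\le C$, there is a deterministic $r'\in[r/2,r]$ with $\mathbb E_S[V_{r'};r'<\tau]\le C/r$. On $\{r'<\nu\}$, the process
$$V_{t\wedge\nu}+\int_{t\wedge\nu}^{t_K}a(v)\,dv,\qquad t\ge r',$$
is a nonnegative supermartingale. The maximal inequality gives $\sup_{[r,t_K]}V\to0$ in probability. As $u=q(1-\beta h)$, this proves (17). ∎

### Proof of Theorem 2(b)

Here time is measured from $0$. Before $\tau^{\rm mut}\wedge\sigma$ we have $p\le\delta/\bar n_a\le\Delta/(8f)<\frac18$. So $\tau^{\rm mut}<\sigma$ on $S$.

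Whenever $\tau^{\rm mut}<\sigma$, we have $p\ge\delta/(4\bar n)$ at time $\tau^{\rm mut}$. Applying (5) at that time shows that $\sigma-\tau^{\rm mut}$ is tight under $\mathbb P_S$, and that $\mathbb P(\tau^{\rm mut}<\sigma,\ p_\sigma=0)\to0$. With Lemma 8, this also proves that $\{\tau^{\rm mut}<\infty\}$ and Fix differ by an event of vanishing probability.

For fixed $\eta$, (17) gives $\tau^{\rm mut}\le\tau^{\rm hit}_\eta\le\sigma+r_K$ whp, however slowly $r_K\to\infty$. This proves the first assertion.

For the second, we must exclude an early visit of $n_{aA}$ below $\eta_K$. As in (3), and because $\Delta<f$, for $n\in I$ we have
$$L\frac ZN=f\Bigl(p^2-\frac ZN\Bigr)\frac N{N+1}+\Delta x\,\frac ZN\,\frac N{N-1}\le fp^2 .$$
Before $\tau^{\rm mut}\wedge\sigma$, the function $V=Z/N-p/2$ therefore satisfies $LV\le fp^2-\Delta p/4\le0$. Also $V_0\le0$ and $n_{aA}=np-2nV$. By Lemma 4, $n_{aA}(\tau^{\rm mut})\ge\delta/4$ whp.

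While $n\in I$, individual death rates are at most a constant $C_2$. Take $r_K=\log\log(1/\eta_K)$. Whp, at least $(\delta/8)e^{-2C_2r_K}K\gg\eta_KK$ of the heterozygotes present at $\tau^{\rm mut}$ survive for a further time $2r_K$. Thus $\tau^{\rm hit}_{\eta_K}>\sigma+r_K$ whp. Now (17), with $t_K=4\bar n/(s\eta_K)$, gives $\eta_K(\tau^{\rm hit}_{\eta_K}-\sigma)\to2\bar n/s$. ∎

### Proof of Theorem 2(c)

Up to and including time $\sigma$ we have $X\ge\gamma K$, and $\sigma/t_*\to0$ in probability. So we may measure time from $\sigma$. Let $r=\log\log K$. Since death rates are bounded, whp $X\ge\sqrt K$ throughout $[0,r]$.

By (17), uniformly on $[r,3t_*]$, each $aa$ individual dies at rate $f+\Delta+o(1)$, and $aa$ individuals are born at rate
$$fNq^2=(1+o(1))\frac{f\bar nK}{(st)^2}=(1+o(1))(f+\Delta)\Bigl(\frac{t_*}t\Bigr)^2\frac{\log K}2 .$$
Fix $\eta\in(0,1)$. We compare $X$ with $M/M/\infty$ queues that have arrival rate $\lambda_0$ and a service rate $\mu_0$ independent of $K$. The usual monotone coupling is valid until the relevant bounds on the rates fail. By the estimates above, whp they do not fail.

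*Lower bound.* On $[r,(1-\eta)t_*]$, whp $X$ dominates a stationary queue with $\lambda_0/\mu_0=(\frac12+\rho)\log K$, for some constant $\rho>0$. The stationary law is Poisson with mean $\lambda_0/\mu_0$, and the stationary rate of jumps into $0$ is $\lambda_0e^{-\lambda_0/\mu_0}$. The probability that the queue is ever empty in this interval is at most
$$(1+\lambda_0t_*)K^{-1/2-\rho}\to0 .$$

*Upper bound.* On $[(1+\eta)t_*,(1+2\eta)t_*]$, whp $X$ is dominated by a queue with $\lambda_0/\mu_0=(\frac12-\rho)\log K$, for some $\rho\in(0,\frac12)$, started with $\lceil2\bar nK\rceil$ customers. Whp none of its $O(K)$ customers has a service time as long as $\log^2K$.

Divide the interval into $K^{1/2-o(1)}$ blocks of length $\log^2K$. For each block, count the customers who arrive during the block and are present at its end. These counts are independent Poisson variables with means at most $\lambda_0/\mu_0$, so each vanishes with probability at least $K^{-1/2+\rho}$. Whp one of them vanishes. The queue is then empty at the end of that block, and so $X=0$ there. ∎

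### Proof of Theorem 3

Let $\mathcal B_t$ be the number of births up to time $t$, measured from $0$. Stop the martingale $\mathcal B_t-fK\int_0^tn\,dv$ at time $2K^{2/3}$ or when $n$ leaves $I$. Its variance is then $O(K^{5/3})$. By Doob's inequality and Lemma 8,
$$\sup_{t\le T}\Bigl|\mathcal B_t-fK\int_0^tn\,dv\Bigr|=O_{\mathbb P}(K^{5/6}). \tag{18}$$
By (6) and Proposition 7, $\int_0^T|n-\bar n|\,dt=O_{\mathbb P}(\log K)$ under $\mathbb P^*$. Theorem 1 now shows that $\mathcal B_T/(f\bar nK\theta)\to\zeta$ in law. Since the marks are independent of the process,
$$\mathbb P^*(\tau_1>T)=\mathbb E^*(1-\mu_K)^{\mathcal B_T}\to\mathbb Ee^{-\lambda\zeta}.$$

By (18) and Theorem 2(b), the number of births before $\tau^{\rm hit}_\eta$ lies whp between two positive multiples of $K\log K$. Hence $\tau_1>\tau^{\rm hit}_\eta$ whp if and only if $K\mu_K\log K\to0$.

Suppose that $(K\mu_K)^{-1}\ll\sqrt K$. Choose $\eta_K\to0$ with $(K\mu_K)^{-1}\ll\eta_K^{-1}\ll\sqrt K$. By (18) and Theorem 2(b), whp $\tau_1<\tau^{\rm hit}_{\eta_K}\le\tau^{\rm hit}_0$.

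If this condition fails, then $f\bar nK\mu_K\theta$ has a finite limit $\lambda$ along a subsequence. Since $\tau^{\rm hit}_0\le T$ whp, along that subsequence
$$\limsup\mathbb P^*(\tau_1<\tau^{\rm hit}_0)\le1-\mathbb Ee^{-\lambda\zeta}<1 .$$
This completes the proof. ∎
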